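\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sech}{\,\mathrm{sech}}
\newcommand{\VEV}[1]{\left\langle#1\right\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf The Hagedorn Transition of Interacting String Bits at Finite $N$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the color singlet partition function of the simplest
superstring bit model near its Hagedorn temperature, at arbitrary string
tension $T_0$ and bit mass $m$. We determine the leading Hagedorn singularity
at every order in $1/N$. These singularities are all governed by one coupling
$\kappa$, which we express exactly through a staggered susceptibility of the
critical Ising chain. We prove that $\kappa$ is attractive for $m^2\ge T_0/2$
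and repulsive for $m^2\le T_0/100$, a range that includes the approach to the
continuous string. By the usual Landau criterion the transition is first order
in the first case and second order in the second, with a tricritical point
between them. We also prove that the resummed series is an asymptotic lower
bound on the exact finite $N$ partition function. At fixed $m$ these results
replace the conjectured rounding of the singularity over a range $N^{-4}$ by
an explicit function on the scale $1/N$.
\end{abstract}

\section{Introduction}

A gas of free strings cannot be heated beyond the Hagedorn temperature
$\beta_H^{-1}$ \cite{hagedorn}. Atick and Witten argued that interactions turn
this limit into a phase transition \cite{aw}. In string bit models a string is
a chain of $U(N)$ adjoint constituents and $1/N$ is the string coupling, so
the question can be put to a definite Hamiltonian. Thorn \cite{thorn} computed
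$\beta_H$ for the simplest such model \cite{sunthorn} at $N=\infty$. He also
proposed an ansatz for finite $N$, to be tested in the $1/N$ expansion. In it
a square root singularity of $\ln Z$ is rounded over a range
$|\beta-\beta_H|\sim N^{-4}$, and a term proportional to $N^2(\beta_H-\beta)$
appears at higher temperature.

Later thermal studies of the model \cite{raha,crt,beccaria,raha2} set the
tension to zero and keep only the singlet constraint, which gives a free
matrix model of the type solved in \cite{sundborg,ammpv}. The extension to
$T_0>0$ was posed as a problem in \cite{crt}. At nonzero tension, $1/N$
corrections have been studied for individual energy levels
\cite{thornN,chensun,chen}.

The general form to be expected is known. The order of the transition is tied
to the sign of the quartic coupling of the thermal scalar \cite{aw,ammpv}.
Brigante, Festuccia and Liu showed that the leading Hagedorn divergences at all
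genera sum to a zero dimensional $|\phi|^4$ integral \cite{bfl}; see also
\cite{liu}. These arguments do not give the value or the sign of the coupling,
which is usually computed at weak 't~Hooft coupling \cite{ammpv2}. For string
bits that is not enough, because the continuous string lies at strong coupling.
Here we obtain the quartic coupling at every tension.

The model has bosonic and fermionic $N\times N$ matrix oscillators $a,b$, with
bit number $M=\tr(\bar aa+\bar bb)$. Its energy is $P^0=\omega M+g\cH$, where
\begin{gather}
\cH=\frac1N\tr\left[(\bar a^2-i\bar b^2)a^2-(\bar b^2-i\bar a^2)b^2
+(\bar a\bar b+\bar b\bar a)ba+(\bar a\bar b-\bar b\bar a)ab\right],
\label{ham}\\
g=\frac{T_0}{2\sqrt2\,m},\qquad \omega=\frac m{\sqrt2}+\frac{4g}\pi .\nonumber
\end{gather}
As in the computation of $\beta_H$ in \cite{thorn}, we sum over color singlets.
With $u=\beta g$,
\begin{equation}
Z(\beta,N)=\sum_Me^{-\beta\omega M}Z_M(N),\qquad
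Z_M(N)=\Tr_{M,\,\rm singlet}\;e^{-u\cH}.
\end{equation}
For $N\ge M$ there is a convergent expansion
$Z_M(N)=\sum_nN^{-n}Z^{(n)}_M$, with only even $n$.

Our results are stated in terms of the critical Ising chain
\begin{equation}
H_I=\sum_rh_r,\qquad h_r=-S^x_{r-1}S^x_r-S^z_r ,
\label{ising}
\end{equation}
at inverse temperature $u$, where $S^x,S^z$ are Pauli matrices. Let
$\ve=2\sin(k/2)$, and let a bar denote the average over $0\le k\le2\pi$. The
partition function $z$ and the energy $-\cE$ per site are given by
\begin{equation}
\ln z=\overline{\ln(2\cosh u\ve)},\qquad \cE=\overline{\ve\tanh u\ve}.
\end{equation}
Writing $O(\tau)=e^{\tau H_I}Oe^{-\tau H_I}$, define
\begin{align}
\chi(u)&=\sum_{r=-\infty}^\infty(-1)^r\int_0^ud\tau\,
\VEV{(1+h_r(\tau))(1+h_0)}\VEV{S^x_r(\tau)S^x_0},\label{chi}\\
\kappa(u)&=\frac u4\left[\chi(u)-\frac{\cE(u)}2\right].\label{kappa}
\end{align}
We shall prove three statements. The limits in them are locally uniform in
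$u>0$.

\medskip\noindent
(I) There is a constant $A(u)>0$ such that, for every $\ell\ge0$,
\begin{equation}
Z_M^{(2\ell)}=Az^M\left[\frac{(\kappa M^2)^\ell}{\ell!}+o(M^{2\ell})\right],
\qquad M\to\infty .
\label{orders}
\end{equation}

\noindent
(II) Let $N\to\infty$ with $M/N\to y>0$. For every $y$ the exact trace obeys
\begin{equation}
\liminf\frac{Z_M(N)}{Az^M}\ge e^{\kappa y^2}.
\label{lower}
\end{equation}
There is a $y_0(u)>0$ such that for $y<y_0$ the limit exists and equals
$e^{\kappa y^2}$.

\medskip\noindent
(III) The coupling changes sign. At the Hagedorn temperature,
\begin{equation}
\kappa>0\quad\hbox{if } m^2\ge\frac{T_0}2,\qquad\qquad
-\frac u{2\pi}\le\kappa<-0.015\,u\quad\hbox{if } m^2\le\frac{T_0}{100}.
\label{signs}
\end{equation}

The condition for $\beta_H$ is $z=e^{\beta\omega}$, and the energy per bit
there is $\omega_H=\omega-g\cE>0$. Summing (\ref{orders}) over $M$ shows that,
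as $\beta\downarrow\beta_H$, the coefficient of $N^{-2\ell}$ in $Z$ behaves as
\begin{equation}
A\,\frac{(2\ell)!}{\ell!}\,
\frac{\kappa^\ell}{[\omega_H(\beta-\beta_H)]^{2\ell+1}} .
\label{poles}
\end{equation}
These are the terms of the large $x$ expansion of $N\Phi(x)$, where
$x=N(\beta-\beta_H)$ and
\begin{equation}
\Phi(x)=A\int_0^\infty dy\,e^{-\omega_Hxy+\kappa y^2}.
\label{Phi}
\end{equation}
This is the form found in \cite{bfl}, with its coupling now determined. For
$\kappa<0$,
\begin{equation}
\Phi=\frac A2\sqrt{\frac\pi{|\kappa|}}\;e^{v^2}{\rm erfc}(v),\qquad
v=\frac{\omega_Hx}{2\sqrt{|\kappa|}} .
\label{erfc}
\end{equation}
Fatou's lemma applied to (\ref{lower}) gives a statement that does not depend
on any resummation:
\begin{equation}
\liminf_{N\to\infty}\frac1N\,Z\!\left(\beta_H+\frac xN,N\right)\ge\Phi(x)
\qquad\hbox{for all real }x .
\label{grand}
\end{equation}
The ansatz of \cite{thorn} keeps $\ln Z$ bounded for $\beta\ge\beta_H$, so
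(\ref{grand}) rules it out at every fixed $m$ and $T_0>0$. When $\kappa>0$ we
have $\Phi=\infty$, and $Z/N$ diverges even at positive $x$, where the free
string gas would give $A/(\omega_Hx)$. For $\kappa<0$ we have not proved the
upper bound matching (\ref{grand}). We return to this in the concluding
remarks.

Section 2 writes the finite $N$ Hamiltonian in terms of permutations and
recovers the free string gas. Section 3 derives (I), the second part of (II),
and (III). Section 4 proves the bound (\ref{lower}), and Section 5 concludes.
The estimates used along the way are proved in three appendices.

\section{The singlet sector at finite $N$}

\subsection{Bits and links}

We use the linking variable of \cite{spinbit}. A singlet of $M$ bits is
described by a permutation $\sigma\in S_M$, the right color index of bit $j$
being contracted with the left index of bit $\sigma(j)$. The flavors form a
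vector in the Fock space $F$ of $M$ fermion modes $d_j$, where $d_j^\dagger$
turns the $j$th $\bar a$ into $e^{-i\pi/4}\bar b$. Relabeling the bits by
$\rho\in S_M$ sends $\sigma$ to $\rho\sigma\rho^{-1}$, and acts on $F$ by the
operator $\hat\rho$ that permutes the modes. Let ${\cal V}_M$ be the invariant
subspace of $\mathbb C[S_M]\otimes F$. It maps onto the singlet states, and
the map is one to one for $N\ge M$.

On the flavors of an ordered pair of bits $j,k$, the bracket in (\ref{ham})
acts as
\[
aa\to aa-i\,bb,\qquad bb\to-bb+i\,aa,\qquad ab\to ab+ba,\qquad ba\to ab-ba .
\]
In terms of the Majorana operators $\phi=d+d^\dagger$ and
$\eta=i(d^\dagger-d)$ this is
\begin{equation}
h_{jk}=P_j+B_{jk},\qquad P_j=-i\phi_j\eta_j=(-1)^{d_j^\dagger d_j},\qquad
B_{jk}=-i\eta_j\phi_k .
\end{equation}
The color contraction gives a factor $N$ if $\sigma(j)=k$. Otherwise it links
$j$ to $k$ and $\sigma^{-1}(k)$ to $\sigma(j)$. Since $h_{jj}=0$, terms with
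$k=j$ may be included freely. Let a transposition $t$ act by
$\sigma\to\sigma t$, and put $h_j=h_{j\sigma(j)}$ and $J_j=\sum_{k\ne j}(jk)$.
Then, exactly,
\begin{equation}
\cH=\sum_jh_j\left(1+\frac{J_j}N\right)
=H_\sigma+\frac1N\sum_{j<k}(h_j+h_k)\,(jk),\qquad H_\sigma=\sum_jh_j .
\label{exact}
\end{equation}
The planar term $H_\sigma$ is a free Majorana chain on each cycle of $\sigma$.
The second term reconnects two links and then inserts the energy $V=h_j+h_k$
of the new links.

We project onto ${\cal V}_M$ by averaging over $\rho$, and expand in $1/N$:
\begin{equation}
Z_M^{(n)}=\frac{(-1)^n}{M!}\sum_{\sigma,\rho,t_1,\dots,t_n}\
\int\limits_{0<\tau_1<\dots<\tau_n<u}\!\!\!\!d^n\tau\;
\Tr_F\!\left[\hat\rho^{-1}e^{-(u-\tau_n)H_{\sigma_n}}V_n\cdots
V_1e^{-\tau_1H_\sigma}\right].
\label{dyson}
\end{equation}
Here $\sigma_p=\sigma t_1\cdots t_p$, and the sum is restricted by
$\sigma_n=\rho\sigma\rho^{-1}$. We call each term a history.

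Let $|\rho|$ be the number of bits moved by $\rho$. Appendix A shows that
\begin{equation}
\left|\Tr_F[\,\cdots]\right|\le C^nz^M\theta^{|\rho|},\qquad
\theta=\exp\left(-\frac1{4\cosh^22u}\right)<1 .
\label{master}
\end{equation}
Throughout, $C$ denotes a constant that is locally bounded in $u$ and
independent of $M$ and $N$. This estimate holds at every coupling, and it is
what makes the expansion tractable.

\subsection{The free string gas}

At $n=0$ the permutations $\sigma$ and $\rho$ commute. The logarithm of
$\sum_M\zeta^MZ_M^{(0)}$ is the sum over the pairs that act transitively.

If $\rho=1$, then $\sigma$ is a single cycle of length $L$ and contributes
$\zeta^L{\cal Z}_L/L$, with
${\cal Z}_L=\prod_{p=0}^{L-1}2\cosh(2u\sin(\pi p/L))$. The infinite product for
$\cosh$ writes $\cosh(2u\sin\vartheta)$ as a product of factors proportional to
$|1-q_se^{2i\vartheta}|^2$, where $0<q_s<1$ and $\sum_sq_s<\infty$. Hence
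\begin{equation}
{\cal Z}_L=z^L\prod_s(1-q_s^L)^2\le z^L ,
\label{ring}
\end{equation}
and ${\cal Z}_L/z^L\to1$ exponentially.

If $\rho\ne1$, transitivity forces $|\rho|=M$. There are $M!\,p(M)$ commuting
pairs, where $p(M)$ is the number of partitions of $M$. By (\ref{master}) these
terms converge for $|\zeta|<1/(z\theta)$. Therefore
\begin{equation}
\sum_M\zeta^MZ_M^{(0)}=\frac{e^{R(\zeta)}}{1-\zeta z},
\end{equation}
where $R$ is real on the real axis and analytic in a disk of radius greater
than $1/z$. This proves (\ref{orders}) for $\ell=0$, with $A=e^{R(1/z)}$.

The condition $z=e^{\beta\omega}$ can be written
\begin{equation}
\frac{m^2}{T_0}=\frac1{2u}\,\overline{\ln(1+e^{-2u\ve})},
\label{mass}
\end{equation}
which is the equation of \cite{thorn} with $\xi=4u$. Its right side decreases
from $\infty$ to $0$ as $u$ grows. At fixed $m$ the singularity of $Z$ is a
simple pole, as it is at $T_0=0$ \cite{crt}. The square root found in
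\cite{thorn} belongs to the limit in which $m\to0$ is taken first, and the
cyclic constraint becomes an integral.

\section{The $1/N$ expansion near the Hagedorn temperature}

\subsection{The dominant histories}

The restriction in (\ref{dyson}) reads
\begin{equation}
t_1\cdots t_n\,\rho=\rho',\qquad \rho'=\sigma^{-1}\rho\,\sigma .
\label{walk}
\end{equation}
So the transpositions form a walk from $\rho$ back to its conjugacy class. For
a given walk, the number of allowed $\sigma$ is the order of the centralizer of
$\rho$. The factor $1/M!$ thus reduces the sum over $\rho$ to a sum over
classes.

Each step joins two cycles or splits one, so there are $n/2$ steps of each kind
and $n$ is even. A join can be chosen in at most $M^2/2$ ways and a split in at
most $(|\rho|+2n)^2/2$ ways. There are at most $2^n$ orderings of joins and
splits, and at most $p(s)$ classes with $|\rho|=s$. Hence
\begin{equation}
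|Z_M^{(n)}|\le z^M\sum_{s\ge0}p(s)\,\theta^s\,\frac{[CM(s+2n)]^n}{n!}.
\label{dominate}
\end{equation}
The sum converges, so we may take $M\to\infty$ with the class of $\rho$ fixed.

Put $n=2\ell$. By Appendix B, all but $O(M^{n-1})$ of the walks consist of
$\ell$ steps that create 2-cycles from previously untouched fixed points, and
$\ell$ steps that destroy 2-cycles.

Suppose a created 2-cycle $(jk)$ survives in $\rho'$. By (\ref{walk}),
$(\sigma j,\sigma k)$ is a 2-cycle of $\rho$. If this one also survives, so
that it belongs to $\rho'$, then $(\sigma^2j,\sigma^2k)$ is a 2-cycle of
$\rho$. Continuing in this way we reach one that is destroyed. The
transpositions therefore come in pairs
\[
(jk)\ \hbox{ at time }\tau_1,\qquad
(\sigma^rj,\sigma^rk)\ \hbox{ at time }\tau_2>\tau_1,\qquad r\in\mathbb Z,
\]
and $\rho$ exchanges the two segments of length $|r|$ that lie between them.
The case $r=0$ is a 2-cycle that is created and then destroyed. Removing these
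exchanges from $\rho$ leaves a permutation $\rho_0$ that commutes with
$\sigma$.

A dominant history is thus a planar history $(\sigma,\rho_0)$ together with
$\ell$ such pairs. For given displacements $r$, the pairs can be placed in
$(M^2/2)^\ell(1+o(1))/\ell!$ ways.

In the majorant (\ref{master}), $\sigma$ is uniformly distributed on the fixed
points of $\rho_0$. Only a fraction $O(D/M)$ of the placements has two of the
$2\ell$ chosen bits within a distance $D$ on a chain, or has one of them on a
chain shorter than $D$. For the other placements, the trace is the planar
weight of $(\sigma,\rho_0)$ times a Gibbs average of $\ell$ local time ordered
operators. Their Dyson series converge in norm. The thermal Majorana propagator
decays exponentially, since its Fourier transform is analytic. By Wick's
theorem the average therefore factorizes as $D\to\infty$ into $\ell$ averages,
each on two independent infinite chains.

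Call this two chain average $w_r(\tau_2-\tau_1)$. Letting $M\to\infty$ and then
$D\to\infty$ gives (\ref{orders}), with
\begin{equation}
\kappa=\frac12\sum_r\int_0^ud\tau\,(u-\tau)\,w_r(\tau).
\label{kappaw}
\end{equation}
By (\ref{master}), $|w_r|\le C\theta^{2|r|}$. So the sum converges and $\kappa$
is continuous in $u$.

The second part of (II) also follows. Use
$(s+2n)^n/n!\le c^{-n}e^{c(s+2n)}$ in (\ref{dominate}), with $e^{-2c}=\theta$.
This gives $N^{-n}|Z_M^{(n)}|\le Cz^M(CM/N)^n$. For $y$ below some $y_0\le1$,
dominated convergence lets us sum (\ref{orders}) term by term, and the sum is
$Az^Me^{\kappa y^2}$.

\subsection{One pair of reconnections}

A reconnection is a lattice version of the twist field of matrix string theory
\cite{dvv}. As usual for free fields \cite{cfh}, it is diagonalized by taking
the sum and difference of the two chains,
$d^\pm_r=(d_{1,r}\pm d_{2,r})/\sqrt2$. Write $B_r$ for the term that links
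sites $r$ and $r+1$. A reconnection at that link reverses the sign of $B_r^-$
and changes nothing else. Exchanging the two bits at site $r$ sends
$d_r^-\to-d_r^-$, so it is the operator $P^-_r$.

On the difference chain introduce Kramers--Wannier variables
\begin{equation}
S^z_r=-B^-_r,\qquad S^x_r=\prod_{r'\le r}(-P^-_{r'}).
\end{equation}
They may be defined on a long open chain, since only pairs of $S^x$ will occur.
Then $h_r^-=P_r^-+B_r^-$ is the Ising density in (\ref{ising}). The sum chain
is an independent copy, whose density $h_r^+$ has the same correlations. A
reconnection at link $r$ is conjugation by $S^x_r$, and the exchange of the
segments between links $0$ and $r$ is
\begin{equation}
\hat\rho=(-1)^rS^x_0S^x_r .
\end{equation}
The sign $(-1)^r$ is the origin of the staggering in (\ref{chi}).

Let $H=\sum_r(h_r^++h_r^-)$. The three successive Hamiltonians are $H$,
$S_0^xHS_0^x$ and $S^x_rS_0^xHS_0^xS^x_r$. The insertions are
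\[
V_1=S_0^x(h_0^++h_0^-)S_0^x,\qquad
V_2=S^x_rS_0^x(h_r^++h_r^-)S_0^xS^x_r .
\]
Most of the factors $S^x$ cancel in (\ref{dyson}), leaving
\begin{equation}
w_r(\tau)=(-1)^r\VEV{O_r(\tau)O_0},\qquad
O_r=(h_r^++h_r^-)S^x_r=h_r^+S^x_r-S^x_{r-1}-S^z_rS^x_r .
\label{wr}
\end{equation}
Cyclicity of the trace gives $w_r(u-\tau)=w_{-r}(\tau)$. We may therefore
replace $u-\tau$ by $u/2$ in (\ref{kappaw}).

Now let $S=\sum_r(-1)^rS^x_r$. Since $[H,S^x_r]=-2S^z_rS^x_r$,
\begin{equation}
\sum_r(-1)^rO_r=W+\frac12[H,S],\qquad W=\sum_r(-1)^r(1+h_r^+)S^x_r .
\end{equation}
The commutator is a time derivative, so for any operator $Q$
\[
\int_0^ud\tau\VEV{[H,S](\tau)\,Q}=\VEV{[Q,S]} .
\]
The cross terms vanish because $[W,S]=0$. The term quadratic in $W$ gives
$\chi$ per site. The remaining term is $\frac14\VEV{[[H,S],S]}$, which equals
$-\VEV{S^z}=-\cE/2$ per site. This proves (\ref{kappa}) and completes (I).

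\subsection{The sign of the coupling}

The two terms of (\ref{kappa}) compete. As $u\to0$ we have $\chi\sim3u$ and
$\cE/2\sim u$, so $\kappa\sim u^2/2$. At large $u$ the second term tends to
$2/\pi$. The first stays bounded, because the staggering removes the critical
divergence of the spin susceptibility. Appendix C makes this quantitative:
\begin{align}
\chi-\frac\cE2&\ge u\left[2\left(1-\frac{u^2}3\right)\sech^22u-1\right]>0,
&&0<u\le\frac25,\label{weak}\\
\chi-\frac\cE2&<-0.06, &&u\ge\frac52 .\label{strong}
\end{align}
It also shows that $\chi\ge0$. Together with $\cE\le4/\pi$ this gives
$\kappa\ge-u/(2\pi)$.

It remains to convert these ranges with (\ref{mass}). At $u=2/5$, the
inequality $\ln(1+e^{-2v})\le\ln2-v+v^2/2$ gives
\[
\frac{m^2}{T_0}\le\frac{\ln2-4u/\pi+u^2}{2u}<\frac12 .
\]
At $u=5/2$, the inequality $\sin\vartheta\le\vartheta$ gives
\[
\frac{m^2}{T_0}\ge\frac2{5\pi}\int_0^{\pi/2}d\vartheta\,
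\ln(1+e^{-10\vartheta})>\frac1{100}.
\]
This proves (III). By continuity, $\kappa$ vanishes for some $m$ with
$T_0/100<m^2<T_0/2$.

\section{Beyond the $1/N$ expansion}

For $M>N$ the trace relations matter, and (\ref{dyson}) is no longer the
physical trace. To prove (\ref{lower}) we put $\cH$ in Hermitian form, bound it
above by a polynomial in the transpositions, and use a positivity theorem for
traces.

\subsection{A Hermitian Hamiltonian}

Let $Y_k=\sum_{j<k}(jk)$ be the Jucys--Murphy elements. On the representation
of $S_M$ with Young diagram $\lambda$, a symmetric function of the $Y_k$ equals
the same function of the contents of the boxes of $\lambda$ \cite{jucys}. By
Wick's theorem the physical inner product on ${\cal V}_M$ is proportional to
\begin{equation}
G=\sum_{\alpha\in S_M}N^{{\rm cycles}(\alpha)-M}\,\alpha
=\prod_k\left(1+\frac{Y_k}N\right)\ge0 .
\end{equation}
The singlet space is ${\cal V}_M/\ker G$, and $\ker G$ consists of the diagrams
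with more than $N$ rows. Such a diagram has a box of content $-N$, so the
projector $\Pi$ onto $\ker G$ obeys $\Pi\le N^{-8}\sum_kY_k^8$.

Conjugating by $G^{1/2}$ is a familiar device \cite{vv}, and here it can be
done exactly. For each $j$ we have $G=(1+J_j/N)G_j$, where $G_j\ge0$ is the
corresponding element for the permutations that fix $j$. It commutes with $J_j$
and $h_j$. Put $R_j=\max(1+J_j/N,0)^{1/2}$. Then $G^{1/2}=R_jG_j^{1/2}$, and
(\ref{exact}) gives
\begin{equation}
G^{1/2}\cH=\widehat\cH\,G^{1/2},\qquad \widehat\cH=\sum_jR_jh_jR_j .
\end{equation}
So the Hermitian operator $\widehat\cH$ commutes with $\Pi$, and it has the
physical spectrum on the range of $G$.

For $M/N\to y$ its norm is $O(M)$, while $\dim{\cal V}_M\le2^MM!$. Hence
\begin{equation}
Z_M(N)=\Tr_{{\cal V}_M}e^{-u(\widehat\cH+M^2\Pi)}+o(1).
\label{penalty}
\end{equation}

Write $x_j=J_j/N$ and $R_j=1+x_j/2-x_j^2/8+O(|x_j|^3)$, which is valid for all
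real $x_j$. Beyond second order, $R_jh_jR_j$ is a finite sum of terms
$f_1h_jf_2+f_2h_jf_1$. Here $|f_1|\le C|x_j|^p$ and $|f_2|\le C|x_j|^q$, with
$p,q\le3\le p+q$. Since $\|h_j\|\le\sqrt2$, each such term is at most
$\sqrt2\,(cf_1^2+f_2^2/c)$ for any $c>0$. Choosing $c=N^{(p-q)/2}$ gives the
operator inequality
\begin{equation}
\widehat\cH+M^2\Pi\le H_\sigma+K,\qquad K=\frac{K_1}N+\frac{K_2}{N^2}+K_3,
\label{K}
\end{equation}
where
\begin{gather*}
K_1=\frac12\sum_{j<k}\{(jk),\,h_j+h_k\},\qquad
K_2=-\frac18\sum_j[J_j,[J_j,h_j]],\\
K_3=\frac C{N^{3/2}}\sum_j\left(1+\frac{J_j^6}{N^3}\right)
+\frac{M^2}{N^8}\sum_kY_k^8 .
\end{gather*}

\subsection{The lower bound}

Stahl's theorem \cite{stahl} states that, for Hermitian matrices $Q_0$ and
$Q_1$, the function $\lambda\mapsto\Tr\,e^{Q_0-\lambda Q_1}$ is the Laplace
transform of a positive measure of compact support. So there is a probability
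measure $\mu_M$ with
\begin{equation}
\frac1{Z_M^{(0)}}\Tr_{{\cal V}_M}e^{-u(H_\sigma+\lambda K)}
=\int e^{-\lambda v}\,d\mu_M(v).
\end{equation}
Its moments are the integrated time ordered correlators of $K$ in the planar
ensemble. Because $K$ is a polynomial, they are sums over histories, to which
(\ref{master}) and (\ref{walk}) apply.

By Appendix B, each factor $K_1$ supplies at most one power of $M$. A product
of $p$ transpositions with a common bit supplies at most $M^{1+p/2}$. It
follows that $K_1/N$ and $K_2/N^2$ count as $O(1)$, while each factor $K_3$
counts as $O(N^{-1/2})$ and drops out.

Appendix B also identifies the leading histories. In each factor $K_2$ the two
transpositions are equal and involve two otherwise untouched bits. That part of
$K_2$ is $\frac14\sum_{j\ne k}(B_{j\sigma(k)}-B_{j\sigma(j)})$. For distant $j$
and $k$ each summand has mean $\cE/2$, so $K_2/N^2$ acts as the number
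$\cE y^2/8$.

The factors $K_1$ pair up and factorize as in Section 3.1. The anticommutator
replaces $O_r$ in (\ref{wr}) by its Hermitian part, whose staggered sum is $W$.
Thus all moments of $\mu_M$ converge to those of a Gaussian with
\begin{equation}
\hbox{mean}=\frac{u\cE y^2}8,\qquad \hbox{variance}=\frac{u\chi y^2}2 .
\end{equation}
Hence $\mu_M$ converges weakly to this Gaussian. Since $e^{-v}$ is positive and
continuous,
\begin{equation}
\liminf\int e^{-v}d\mu_M(v)\ge
\exp\left(\frac{u\chi y^2}4-\frac{u\cE y^2}8\right)=e^{\kappa y^2}.
\end{equation}
The trace of $e^{-uQ}$ decreases when the Hermitian operator $Q$ increases, so
(\ref{penalty}) and (\ref{K}) now give (\ref{lower}). This completes (II). The
Hermitian calculation has also reproduced the two terms of (\ref{kappa})
separately.

Finally, at $\beta=\beta_H+x/N$ and $M/N\to y$ we have
$(e^{-\beta\omega}z)^M\to e^{-\omega_Hxy}$. Regarding the sum over $M$ as an
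integral over $y$ and applying Fatou's lemma gives (\ref{grand}).

\section{Concluding Remarks}

We have carried out the test of the finite $N$ ansatz proposed in
\cite{thorn}, at nonzero tension. At fixed $m$ the Hagedorn singularity is a
pole. Unless $\kappa=0$, string interactions become important at
$|\beta-\beta_H|\sim\sqrt{|\kappa|}/(\omega_HN)$. Near the continuum limit
$u\sim\sqrt{T_0}/m$ and $\omega_H\sim m$, so by (\ref{signs}) the relative
width of this region is of order $(\sqrt{T_0}/m)^{3/2}/N$.

The Landau reading of (\ref{Phi}) is as follows. For $\kappa<0$, (\ref{erfc})
gives $\ln Z\approx N^2\omega_H^2(\beta_H-\beta)^2/(4|\kappa|)$ just above the
Hagedorn temperature. This is a second order transition, with a quadratic
onset of the $N^2$ term. For $\kappa>0$ the string gas is unstable before
$\beta_H$ is reached, and the transition is first order. A zero of $\kappa$ is
a tricritical point. In particular, neither the tensionless model nor
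perturbation theory about it gives the sign that is relevant to the continuous
string.

Statements (I)--(III) and the bound (\ref{grand}) are proved. The Landau
reading goes further, because it concerns $M$ of order $N^2$, where our
estimates do not reach. For $\kappa<0$ we have shown that $e^{\kappa y^2}$ is
correct at every order in $1/N$, is the exact limit for $y<y_0$, and is a lower
bound for all $y$. We have not excluded a distinct phase at larger $M$ that
takes over at a lower temperature. An upper bound on $Z_M(N)$ for all $M$ would
settle this. We also do not know whether the zero of $\kappa$ is unique.

\appendix

\section{The trace estimate}

Collect the $2M$ Majorana operators into a vector $\gamma$ and write
$H_\sigma=\frac14\gamma^T{\cal A}\gamma$. The matrix ${\cal A}$ is Hermitian
with $\|{\cal A}\|\le4$. Put $f=(1+e^{u{\cal A}})^{-1}$, so that
$f(1-f)\ge c_0\equiv1/(4\cosh^22u)$.

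Let $U$ be a unitary operator that rotates $\gamma$ by ${\cal O}\in SO(2M)$.
The standard Gaussian trace formula is
\[
\left|\frac{\Tr_FUe^{-uH_\sigma}}{\Tr_Fe^{-uH_\sigma}}\right|^2=|\det X|,
\qquad X=1-f+{\cal O}f .
\]
The matrix $2-{\cal O}-{\cal O}^T$ is positive semidefinite, so
\[
\tr(X^\dagger X-1)=-\tr\left[f(1-f)(2-{\cal O}-{\cal O}^T)\right]
\le-2c_0\,\tr(1-{\cal O}).
\]
We now use $\det X^\dagger X\le\exp\tr(X^\dagger X-1)$, together with
$\Tr_Fe^{-uH_\sigma}\le z^M$ from (\ref{ring}). The result is
\begin{equation}
|\Tr_FUe^{-uH_\sigma}|\le z^M\theta^{\frac12\tr(1-{\cal O})}.
\end{equation}
For $U=\hat\rho^{-1}$ the exponent is $|\rho|$.

A Majorana operator $v\cdot\gamma$ with $v$ a real unit vector implements a
reflection, up to sign. Multiplying $U$ by $2p$ such operators therefore lowers
the exponent by at most $2p$. For $0\le\tau\le u$, the operator
$e^{\tau H_\sigma}\gamma_je^{-\tau H_\sigma}$ is a combination of two such
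operators, with coefficients of modulus at most $e^{4u}$. Hence inserting $p$
bilinears at arbitrary times costs at most a factor $C^p$.

In (\ref{dyson}), each $V$ is a sum of four bilinears, and each
$H_{\sigma_p}-H_\sigma$ is a sum of at most $4n$. Expanding in these
differences multiplies the bound by at most
$\sum_p(4nuC)^p/p!=e^{4nuC}$. This proves (\ref{master}). The same proof
applies to any history containing $O(n)$ transpositions and insertions of $h$.

\section{Counting walks}

Consider walks of $n$ steps from $\rho$ back to its class. Let $n_1$ of the
steps be unrestricted. Let the others form groups of $p_1,\dots,p_s$
consecutive steps, where the transpositions in a group share a bit, called its
center.

Call a bit new if $\rho$ fixes it and some step involves it. There are at most
$M^f(|\rho|+2n)^{2n}$ walks with $f$ new bits. We claim that
\begin{equation}
f\le n_1+\sum_{a=1}^s\left(1+\frac{p_a}2\right).
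\label{fbound}
\end{equation}

A step can change the status, fixed or moved, only of its own two bits. The
bits that are not centers therefore change status at most $2n_1+\sum_ap_a$
times in all. Suppose $s_1$ distinct centers are new and $s_2$ are moved by
$\rho$, so that $s_1+s_2\le s$. The total number of moved bits is the same at
the two ends of the walk. So among the bits that are not centers, changes from
fixed to moved exceed the reverse changes by at most $s_2$. Every new bit
changes from fixed to moved when it first appears. Hence
\[
f\le s_1+\frac12\left(2n_1+\sum_ap_a+s_2\right),
\]
which implies (\ref{fbound}).

Equality requires three things. The centers must be new, distinct, and absent
from all other steps. Every step must change the status of each of its bits
that is not a center. Every change from fixed to moved, at a bit that is not a
center, must be the first appearance of a new bit.

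An unrestricted step then either makes a 2-cycle from two new bits or destroys
a 2-cycle. This is the statement used in Section 3.1.

If all $p_a=2$, the first step of a group joins its center to a new bit. The
second step either undoes the first or forms a 3-cycle with another new bit.
None of the steps just listed destroys a cycle longer than two, so a new
3-cycle would prevent the return to the class of $\rho$. The two steps of each
group are therefore equal, as used in Section 4.2.

\section{Bounds on the susceptibility}

Let ${\cal S}(q,\nu)$ be the Fourier transform in $r$ and $\tau$ of
$\VEV{S^x_r(\tau)S^x_0}$, with $\nu\in2\pi\mathbb Z/u$. Let ${\cal C}(q,\nu)$
be that of the connected correlator of $h$. Then (\ref{chi}) becomes
\begin{equation}
\chi=(1-\cE)^2{\cal S}(\pi,0)+\frac1u\sum_\nu\int\frac{dq}{2\pi}\,
{\cal S}(q,\nu)\,{\rm Re}\,{\cal C}(\pi-q,\nu).
\label{conv}
\end{equation}
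Reflection symmetry makes ${\cal S}$ real and even in $\nu$. The spectral
representation gives ${\cal S}\ge0$ and
$0\le{\rm Re}\,{\cal C}(q,\nu)\le{\cal C}(q,0)$. In particular $\chi\ge0$.
Since $(S^x)^2=1$, we also have the sum rule
$u^{-1}\sum_\nu\int{\cal S}\,dq/2\pi=1$.

The static function ${\cal C}(q,0)$ is explicit. In fermionic form
$h_r=-i\eta_r(\phi_{r+1}-\phi_r)$. The partition function of
$\sum_r(1+\delta_r)h_r$ is thus the product of $2\cosh u\ve$ over the singular
values $\ve$ of $(1+\delta)\nabla$, where $\nabla$ is the lattice difference.
Second order perturbation theory in $\delta$ gives
\begin{equation}
{\cal C}(q,0)=\int_0^{2\pi}\frac{dk}{2\pi}\left[
\frac{(\ve+\ve')^2}4\,\frac{T'-T}{\ve'-\ve}
+\frac{(\ve'-\ve)^2}4\,\frac{T+T'}{\ve+\ve'}\right].
\label{static}
\end{equation}
Here $T=\tanh u\ve$, and primes denote momentum $k+q$ modulo $2\pi$.

\subsection*{Small $u$}

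Both quotients containing $T$ in (\ref{static}) are at least $u\sech^22u$.
Since $\overline{\ve^2}=2$, we get ${\cal C}(q,0)\ge2u\sech^22u$ and also
$\cE\le2u$.

Applying $v\coth v\le1+v^2/3$ to each term of the spectral representation gives
\[
\frac1u\int_0^ud\tau\VEV{S^x_0(\tau)S^x_0}
\ge1-\frac u{12}\VEV{[S^x_0,[H_I,S^x_0]]}=1-\frac{u\cE}6\ge1-\frac{u^2}3 .
\]
Keeping only the $\nu=0$ term of the sum in (\ref{conv}) now yields
(\ref{weak}). The bracket in (\ref{weak}) decreases with $u$, and it exceeds
$0.05$ at $u=2/5$.

\subsection*{Large $u$}

We use Gaussian domination \cite{dls}. On an even ring, with $S^x$ and $S^z$
real matrices and $f_r$ real, the partition function of
$\frac12\sum_r(S^x_r-S^x_{r+1}-f_r)^2-\sum_rS^z_r$ is largest at $f=0$. Taking
$f_r=(-1)^rf$ and expanding to second order gives ${\cal S}(\pi,0)\le1/4$. By
the sum rule,
\begin{equation}
\chi\le\frac14(1-\cE)^2+\max_q\,{\cal C}(q,0).
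\label{upper}
\end{equation}

The integrand of (\ref{static}) is symmetric, so suppose
$\Delta=\ve'-\ve\ge0$. By concavity of $\tanh$ and $T'\le1$, its first term is
at most $u\ve^2\sech^2u\ve+(\ve+\Delta/4)(1-T)$. Its second term is at most
$\Delta^2(1+T)/(4(\ve+\ve'))$. Their sum is therefore at most
\[
\frac{\Delta^2}{2(\ve+\ve')}+\Gamma(\ve),\qquad
\Gamma(\ve)=u\ve^2\sech^2u\ve+\frac32\,\ve(1-T).
\]
The average of $\Gamma$, evaluated at the smaller of $\ve$ and $\ve'$, is at
most $2\overline\Gamma$.

To average the other term, take $0\le q\le\pi$ and put $\alpha=q/4$ and
$\vartheta=k/2+\alpha$. By symmetry it is enough to take
$0\le\vartheta\le\pi/2$. Then $\ve+\ve'$ and $|\ve'-\ve|$ are the larger and
the smaller of $4\sin\vartheta\cos\alpha$ and $4\cos\vartheta\sin\alpha$.
Integrating separately over $\vartheta<\alpha$ and $\vartheta>\alpha$ gives
\[
\frac4\pi\left[\Psi(\cos^2\alpha)+\Psi(\sin^2\alpha)-1\right],\qquad
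\Psi(v)=(1-v)\frac{{\rm artanh}\sqrt v}{\sqrt v}
=1-2\sum_{n\ge1}\frac{v^n}{4n^2-1}.
\]
Since $\Psi$ is concave, the maximum is at $\alpha=\pi/4$, where it equals
$\frac4\pi[\sqrt2\ln(1+\sqrt2)-1]<0.3138$.

We also have $\cE=4/\pi-\overline{\ve(1-T)}$. The finite temperature
corrections to $\chi-\cE/2$ are thus collected in
\[
\Lambda=2\overline\Gamma+\frac12\,\overline{\ve(1-T)}
=\frac1u\,\overline{\psi(u\ve)},\qquad
\psi(v)=2v^2\sech^2v+\frac72\,v(1-\tanh v).
\]
The function $\psi$ has integral $5\pi^2/16$ over the half line and decreases
for $v\ge2$. The density of $\ve$ is at most $\sqrt2/\pi$ for $\ve\le\sqrt2$,
and $\ve>\sqrt2$ has probability $1/2$. So for $u\ge5/2$,
\[
\Lambda\le\frac{5\sqrt2\,\pi}{16u^2}+\frac{\psi(\sqrt2\,u)}{2u}
<0.2222+0.0212<0.244 .
\]
In particular $1<\cE<4/\pi$, so that $(1-\cE)^2/4<0.0187$. Inserting these
bounds in (\ref{upper}) gives
\[
\chi-\frac\cE2<0.0187+0.3138-\frac2\pi+0.244<-0.06 ,
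\]
which is (\ref{strong}).

\end{document}
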